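\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\def \DD  {{\cal D}}
\def \FF  {{\cal F}}
\def \NN  {{\cal N}}
\def \EEE {\mathbb{E}}
\def \HHH {\mathbb{H}}
\def \KKK {\mathbb{K}}
\def \PPP {\mathbb{P}}
\def \TR  {\mathrm{Tr}}
\def \dG  {{\mathrm d}\Gamma}
\def \ad  {a^{\dagger}}

\title{A short proof of the accuracy of the time-dependent
Hartree-Fock approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bardos, Golse, Gottlieb and Mauser studied fermions that have a bounded
pair interaction and start in a Slater determinant or in a Gibbs state
of the noninteracting system.  They bounded the error of the
time-dependent Hartree-Fock (TDHF) approximation at short times, and
proved that the relative error vanishes at all times in the mean field
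limit.  We obtain both results from one explicit inequality that holds
at all times.  The proof does not use the BBGKY hierarchy.  It combines
an integration by parts in the Gibbs state with an estimate of the
change in an observable when two particles are deleted.
\end{abstract}

\section{Introduction}

The TDHF equation goes back to Dirac \cite{Dirac}.  It replaces the
interactions in a system of fermions by a single-particle field which is
computed from the single-particle density operator.  This article gives
a short proof that the replacement is accurate.

The model consists of a Hilbert space $\HHH$, a self-adjoint operator
$L$ on $\HHH$, and a bounded Hermitian operator $V$ on
$\HHH\otimes\HHH$ commuting with the flip $U(f\otimes g)=g\otimes f$.
We take $\hbar=1$; other units are recovered by writing $t/\hbar$ for
$t$.  The Hamiltonian of $n$ particles is
\begin{equation}
\label{Ham}
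   H^{(n)} \ = \ \sum_{j=1}^n L_j \ + \sum_{1\le i<j\le n} V_{ij},
\end{equation}
and the number of particles may be random, with finite mean $\nu$.  Let
$\NN_m(t)$ be the $m$-particle reduced number density operator at time
$t$.  Its TDHF approximation is
\[
   \FF_m(t) \ = \ F(t)^{\otimes m}\, m!A_m ,
\]
where $A_m$ is the antisymmetrizer and $F(t)$ solves
\begin{equation}
\label{TDHF}
   i\frac{d}{dt}F(t) \ = \ [L,F(t)] + [V,\FF_2(t)]_{:1},
   \qquad F(0)=\NN_1(0).
\end{equation}
The subscript $_{:1}$ stands for the trace over the second particle.

Bardos, Golse, Gottlieb and Mauser \cite{BGGM2,BGGM3}, extending their
work on Slater determinants \cite{BGGM1}, proved two theorems about
initial states of Gibbs type.  The first says that, with
$\tau=(2\|V\|\nu)^{-1}$,
\begin{equation}
\label{old}
   \big\|\NN_1(t)-F(t)\big\|_1 \ \le \
   \frac32\Big(\frac{t}{\tau-t}\Big)^2 \qquad \hbox{for } 0\le t<\tau .
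\end{equation}
The second says that $\|\NN_m(t)-\FF_m(t)\|_1/\nu^m\to0$ for every $m$
and $t$, if $V$ is replaced by $\lambda V$ and $\lambda\to0$ with
$\lambda\nu$ bounded.  Following Spohn \cite{Spohn}, they derive
infinite hierarchies of equations for the $\NN_m$ and for the $\FF_m$,
expand the difference in a series that converges for $t<\tau$, and reach
later times by restarting the expansion.

We will need none of these steps.  Theorem~\ref{all-times} bounds
$\|\NN_m(t)-\FF_m(t)\|_1$ for all $m$ and $t$ at once.  For $m=1$ the
bound is $\frac12(e^{t/\tau}-1)^2$, which improves (\ref{old}).  The
mean field limit, with rate $O(\lambda)$, follows by substituting
$\lambda V$ for $V$ (Theorem~\ref{mean-field}).

The idea is easiest to see for an $n$-particle Slater determinant
$\Psi$.  Let $Q$ project onto the unoccupied orbitals.  Up to a multiple
of $\Psi$, the true and the Hartree-Fock Hamiltonians applied to $\Psi$
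differ by $\sum_{i<j}Q_iQ_jV_{ij}\Psi$; this is Brillouin's theorem.  By
Duhamel's formula, the error in the expectation of an observable is
therefore made of terms $\langle\Psi,XQ_1Q_2V_{12}\Psi\rangle$, where
$X$ is that observable evolved by the true dynamics.  Since
$Q_1\Psi=Q_2\Psi=0$, we may subtract from $X$ any operator that does not
act on particle $1$, and any that does not act on particle $2$.  So only
a second difference of $X$ with respect to these two particles matters.
That difference can be estimated as if the particles were
distinguishable.

Other derivations of the TDHF equation use Schwinger-Dyson expansions
\cite{FK}, Bogoliubov transformations \cite{BPS,BJPSS}, or a count of
the particles outside a Slater determinant \cite{PP,BBPPT}.  They treat
interactions that are multiplication operators, and they reach Coulomb
potentials or semiclassical scalings.  The present argument does not:
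like that of \cite{BGGM2}, it allows any bounded operator $V$ but
depends on $\|V\|$.

Our two estimates have precedents.  Proposition~\ref{differences} is a
bound of Lieb-Robinson type.  Such bounds were brought into mean field
theory by Erd\H os and Schlein \cite{ES}, who combined a commutator
estimate with the BBGKY hierarchy to treat bosons.  Iterated differences
with respect to individual particles were used for classical systems by
Duerinckx \cite{Due}.  Testing a backward-evolved observable against the
mean field state is the starting point of the duality method of
\cite{BDJ,KJ}, also for classical systems.  Proposition~\ref{defect}
rests on the KMS relation, used as in Gaudin's proof of Wick's theorem
\cite{Gaudin}.  For product initial states, relative errors of order
$m^2/n$ were obtained in \cite{PPS}.  What is new here, as far as we
know, is the use of the identity (\ref{identity}) to reduce the
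fermionic problem to a second difference, and the resulting bound.

Section~\ref{notation} fixes the notation.  Section~\ref{many} estimates
the second differences, and Section~\ref{hf} shows that they control the
defect of the TDHF dynamics.  The theorems are stated and proved in
Section~\ref{accuracy}.  The appendix verifies the elementary properties
of Gibbs states that we use.


\section{Definitions and notation}
\label{notation}

Inner products are linear in the second argument, $\|\cdot\|_1$ is the
trace norm, and $(n)_m=n(n-1)\cdots(n-m+1)$.  The fermion Fock space is
the direct sum of the spaces $\HHH^{(n)}=A_n\HHH^{\otimes n}$.  The
creation operators are given by
\begin{equation}
\label{creation}
   \ad_f\psi \ = \ \sqrt n\,A_n(f\otimes\psi),
   \qquad \psi\in\HHH^{(n-1)} .
\end{equation}
They are bounded, they anticommute with each other, and their adjoints
satisfy $\{a_f,\ad_g\}=\langle f,g\rangle$.

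\subsection{Observables and reduced density operators}

By an {\it observable} we mean a sequence $X=(X^{(n)})_{n\ge0}$ in which
$X^{(n)}$ is an operator on the whole of $\HHH^{\otimes n}$, commutes
with permutations of the factors, and has norm bounded by a polynomial
in $n$.  It acts on Fock space by restriction.  A bounded operator $B$
on $\HHH^{\otimes m}$, $m\ge1$, defines the observable
\[
   \dG(B)^{(n)} \ = \sum_{i_1,\ldots,i_m\ \mathrm{distinct}}
   B_{i_1\ldots i_m},
\]
where the subscripts indicate the factors on which $B$ acts.  On Fock
space, (\ref{creation}) gives
\begin{equation}
\label{rank-one}
   \dG\big(|f_1\otimes\cdots\otimes f_m\rangle
           \langle g_1\otimes\cdots\otimes g_m|\big)
   \ = \ \ad_{f_1}\cdots\ad_{f_m}a_{g_m}\cdots a_{g_1}.
\end{equation}
The reduced number density operators of a state $D=\bigoplus D^{(n)}$
are defined by
\[
   \TR\big(B\,\NN_m(D)\big) \ = \ \TR\big(D\,\dG(B)\big).
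\]
When convenient, we extend $D^{(n)}$ by zero to $\HHH^{\otimes n}$.

On $\HHH^{\otimes n}$, let $X_{\setminus i}$ denote $X^{(n-1)}$ acting on
the factors other than the $i^{th}$, and let $X_{\setminus ij}$ denote
$X^{(n-2)}$ acting on the factors other than the $i^{th}$ and $j^{th}$.
The first and second {\it differences} of $X$ are
\[
   \nabla_iX \ = \ X-X_{\setminus i}, \qquad
   \nabla_{ij}X \ = \ X-X_{\setminus i}-X_{\setminus j}+X_{\setminus ij}.
\]
By symmetry, their norms do not depend on $i$ and $j$.

\subsection{Gibbs states}

Choose an orthonormal basis $\{\phi_j\}$ of $\HHH$ and numbers
$p_j\in[0,1]$ with $\nu=\sum p_j<\infty$.  Let ${\bf s}$ be the random
finite set that contains each index $j$ independently with probability
$p_j$.  Write $N$ for its size and $\Psi({\bf s})$ for the Slater
determinant of the $\phi_j$ with $j\in{\bf s}$.  We call
\[
   G \ = \ \sum_{\bf s}\PPP({\bf s})\,
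   |\Psi({\bf s})\rangle\langle\Psi({\bf s})|
\]
a {\it Gibbs state}, and we set
\[
   \omega(Y)=\TR(GY), \qquad
   F=\sum_jp_j|\phi_j\rangle\langle\phi_j|, \qquad Q=I-F .
\]
These are the initial states of \cite{BGGM2}, or equivalently the
gauge-invariant quasifree states with finite mean particle number.
Slater determinants are the case where every $p_j$ is $0$ or $1$.  The
following standard facts are proved in the appendix.

\begin{proposition}
\label{gibbs}
For every $m\ge1$ and $f\in\HHH$,
\[
   \hbox{\rm(a)}\ \ \EEE\,(N)_m\le\nu^m, \qquad
   \hbox{\rm(b)}\ \ \NN_m(G)=F^{\otimes m}m!A_m, \qquad
   \hbox{\rm(c)}\ \ G\,\ad_{Qf}=\ad_{Ff}\,G .
\]
\end{proposition}

Since $\TR\,G^{(n)}=\PPP(N=n)$, part (a) makes every sum over $n$ below
absolutely convergent.


\section{The many-particle dynamics}
\label{many}

We regard (\ref{Ham}) as an operator on all of $\HHH^{\otimes n}$, and
we write $X(t)=e^{itH}Xe^{-itH}$ for the evolution of an observable.
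Particle statistics play no role in this section.  Put $C=2\|V\|$.

\begin{proposition}
\label{differences}
Let $X=\dG(B)$, where $B$ acts on $\HHH^{\otimes m}$ and $\|B\|\le1$.
Then, for $t\ge0$,
\[
   (n)_2\,\big\|\nabla_{12}X^{(n)}(t)\big\| \ \le \
   \sum_{k\ge0}\big(m(m+1)2^k-2m\big)\,(n)_{m+k}\,\frac{(Ct)^k}{k!}.
\]
\end{proposition}

\noindent{\bf Proof.}
For a family $Y(t)$ of operators on $\HHH^{\otimes n}$, let
$\DD Y=\frac{d}{dt}Y-i[H,Y]$.  More precisely, $e^{-itH}(\DD Y)e^{itH}$
is the strong derivative of $e^{-itH}Ye^{itH}$, so that
\[
   \|Y(t)\| \ \le \ \|Y(0)\|+\int_0^t\|\DD Y(s)\|\,ds .
\]
The operators $X_{\setminus1}(t)$ and $X_{\setminus12}(t)$ evolve under
bounded perturbations of $H$, obtained by dropping the interactions of
the deleted particles.  Hence $\DD X=0$ and
\[
   \DD X_{\setminus1} = -i\sum_{j\ge2}[V_{1j},X_{\setminus1}], \qquad
   \DD X_{\setminus12} = -i\sum_{j\ge3}[V_{1j}+V_{2j},X_{\setminus12}].
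\]
Now $V_{1j}$ commutes with every operator that acts on neither particle
$1$ nor particle $j$.  Inserting such operators in the commutators, we
get
\begin{align*}
   \DD\nabla_1X &= i\sum_{j\ge2}[V_{1j},\nabla_jX_{\setminus1}],\\
   \DD\nabla_{12}X &= i[V_{12},\nabla_2X_{\setminus1}]
      + i\sum_{j\ge3}[V_{1j},\nabla_{2j}X_{\setminus1}]
      \ + \ (1\leftrightarrow2),
\end{align*}
where $(1\leftrightarrow2)$ repeats both terms with the labels $1$ and
$2$ exchanged.  The differences on the right are those of a system of
$n-1$ particles.  Thus $\alpha_n=n\|\nabla_1X^{(n)}\|$ and
$\beta_n=(n)_2\|\nabla_{12}X^{(n)}\|$, with
$\alpha_0=\beta_0=\beta_1=0$, satisfy
\begin{align*}
   \alpha_n(t) &\le m\,(n)_m + Cn\int_0^t\alpha_{n-1}\,ds,\\
   \beta_n(t) &\le m(m-1)\,(n)_m
        + 2Cn\int_0^t(\alpha_{n-1}+\beta_{n-1})\,ds .
\end{align*}
The initial terms come from counting the summands of $\dG(B)$ that
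involve particle $1$, or both particles $1$ and $2$.

The polynomials $e_n(y)=\sum_k(n)_{m+k}\,y^k/k!$ satisfy $e_n(0)=(n)_m$
and $e_n'=ne_{n-1}$.  Therefore $m\,e_n(Ct)$ and
$m(m+1)e_n(2Ct)-2m\,e_n(Ct)$ solve these two relations with equality.
By induction on $n$, they bound $\alpha_n$ and $\beta_n$.
\hfill$\square$


\section{The TDHF dynamics}
\label{hf}

For a bounded operator $T$ on $\HHH\otimes\HHH$ and a given $F$, set
\[
   v_T=\big(T(I-U)(I\otimes F)\big)_{:1}, \qquad
   c_T=\TR\big(T(I-U)F^{\otimes2}\big).
\]
The {\it mean field} $v=v_V$ is Hermitian, with
$\|v\|\le2\|V\|\,\|F\|_1$.  Because $2A_2=I-U$, we have
$[V,F^{\otimes2}2A_2]_{:1}=[v,F]$.

Bove, Da Prato and Fano \cite{BDF} showed that the integral form of
(\ref{TDHF}) has a unique global solution $F(t)$, Hermitian and
continuous in trace norm.  Its mean field $v(t)$ is then norm
continuous, so $L+v(t)$ generates a unitary propagator $u_t$.  Both
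$F(t)$ and $u_tF(0)u_t^*$ solve the linear equation
$i\frac{d}{dt}Y=[L+v(t),Y]$ in integral form, so they are equal.
Consequently, if $F(0)=\NN_1(G)$ for a Gibbs state $G$, then
\begin{equation}
\label{Gt}
   G^{(n)}(t) \ = \ u_t^{\otimes n}\,G^{(n)}\,(u_t^*)^{\otimes n}
\end{equation}
is the Gibbs state with orbitals $u_t\phi_j$ and the original $p_j$.
Its particle number has the original distribution, and
$\NN_m(G(t))=\FF_m(t)$ by Proposition~\ref{gibbs}(b).

The generators of the true dynamics and of (\ref{Gt}) differ by
\[
   R \ = \ \tfrac12\dG(V)-\dG(v).
\]
The next proposition shows that a Gibbs state detects this defect only
through second differences.

\begin{proposition}
\label{defect}
Let $G$ be a Gibbs state, and let $v$ be the mean field of
$F=\NN_1(G)$.  For every Hermitian observable $X$,
\[
   \big|\omega([X,R])\big| \ \le \
   \|V\|\ \EEE\Big[(N)_2\,\big\|\nabla_{12}X^{(N)}\big\|\Big].
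\]
\end{proposition}

\noindent{\bf Proof.}
For bounded $T$, let $R_T=\dG(T)-\dG(v_T+v_{UTU})+c_T$.  We claim that
\begin{equation}
\label{identity}
   \omega(XR_T) \ = \ \sum_{n\ge2}(n)_2\,
   \TR\big(G^{(n)}\,(\nabla_{12}X)\,Q_1Q_2T_{12}\big).
\end{equation}
This suffices.  Indeed, for $T=V/2$ the operator $R_T$ is $R$ plus a
real constant, so $\omega([X,R])=2i\,\mathrm{Im}\,\omega(XR_T)$, and
$\|Q\|\le1$.

Both sides of (\ref{identity}) are linear in $T$ and are continuous in
the weak operator topology on bounded sets.  Every $T$ is the weak limit
of its compressions to $\KKK\otimes\KKK$, with $\KKK\subset\HHH$
finite-dimensional.  So we may assume that
$T=|f\otimes g\rangle\langle h\otimes k|$.

Let $\psi\in\HHH^{(n-2)}$.  By (\ref{creation}), the four terms of the
double bracket below correspond to the four terms of $\nabla_{12}X$:
\[
   \big\{[X,\ad_{Qf}],\ad_{Qg}\big\}\psi \ = \
   \sqrt{(n)_2}\ A_n(\nabla_{12}X)(Qf\otimes Qg\otimes\psi).
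\]
Also, $a_ka_h$ acts on $\HHH^{(n)}$ as $\sqrt{(n)_2}$ times the
contraction of the first two factors with $h\otimes k$.  The right side
of (\ref{identity}) is therefore
$\omega\big(\{[X,\ad_{Qf}],\ad_{Qg}\}Y\big)$, where $Y=a_ka_h$.

Proposition~\ref{gibbs}(c) gives the integration by parts formula
$\omega(\ad_{Qf}Z)=\omega(Z\ad_{Ff})$.  We apply it once with $g$ and
once with $f$:
\[
   \omega\big(\{[X,\ad_{Qf}],\ad_{Qg}\}Y\big)
   \ = \ \omega\big([X,\ad_{Qf}]\,Y'\big) \ = \ \omega(XY''),
\]
where $Y'=\ad_gY-[\ad_{Fg},Y]$ and $Y''=\ad_fY'-\{\ad_{Ff},Y'\}$.  The
anticommutation relations yield
\begin{align*}
   Y' = {}& \ad_ga_ka_h-\langle k,Fg\rangle a_h+\langle h,Fg\rangle a_k,\\
   Y'' = {}& \ad_f\ad_ga_ka_h
      -\ad_f\big(\langle k,Fg\rangle a_h-\langle h,Fg\rangle a_k\big)
      -\ad_g\big(\langle h,Ff\rangle a_k-\langle k,Ff\rangle a_h\big)\\
     &+\big(\langle h,Ff\rangle\langle k,Fg\rangle
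      -\langle h,Fg\rangle\langle k,Ff\rangle\big).
\end{align*}
By (\ref{rank-one}), the four terms of $Y''$ are $\dG(T)$, $-\dG(v_T)$,
$-\dG(v_{UTU})$ and $c_T$.  Thus $Y''=R_T$, which proves
(\ref{identity}).
\hfill$\square$


\section{Accuracy of the approximation}
\label{accuracy}

We first state the two theorems and compare them with those of
\cite{BGGM2}.

\begin{theorem}
\label{all-times}
Let $G$ be a Gibbs state with mean particle number
$\nu=\|\NN_1(G)\|_1$.  Let $\NN_m(t)=\NN_m(e^{-itH}Ge^{itH})$, let
$F(t)$ solve (\ref{TDHF}), and put $\tau=(2\|V\|\nu)^{-1}$.  Then, for
all $m\ge1$ and $t\ge0$,
\[
   \big\|\NN_m(t)-\FF_m(t)\big\|_1 \ \le \ \nu^{m-1}
   \Big[\frac m2\big(e^{t/\tau}-1\big)^2
        +\frac{m(m-1)}4\big(e^{2t/\tau}-1\big)\Big].
\]
\end{theorem}

Since $e^x-1\le x/(1-x)$ for $0\le x<1$, the case $m=1$ gives
(\ref{old}) with $\frac12$ in place of $\frac32$.  It also shows that
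the single-particle error at any fixed multiple of $\tau$ is bounded
independently of $\nu$, although $\NN_1(t)$ and $F(t)$ have trace $\nu$.

\begin{theorem}
\label{mean-field}
Let $\{G^\lambda\}_{\lambda>0}$ be Gibbs states with mean particle
numbers $\nu_\lambda>0$.  Define $\NN^\lambda_m(t)$ and
$\FF^\lambda_m(t)$ as above, with initial state $G^\lambda$ and with
$\lambda V$ in place of $V$ in both (\ref{Ham}) and (\ref{TDHF}).  Then,
for all $m\ge1$ and $t\ge0$,
\[
   \big\|\NN^\lambda_m(t)-\FF^\lambda_m(t)\big\|_1\big/\nu_\lambda^m
   \ \le \ m(m+1)\,\lambda\|V\|t\ e^{4\lambda\nu_\lambda\|V\|t}.
\]
In particular, if $\limsup_{\lambda\to0}\lambda\nu_\lambda<\infty$, the
left side tends to $0$ as $\lambda\to0$.
\end{theorem}

The last assertion is the mean field theorem of \cite{BGGM2}.%
\footnote{The coupling constant is missing from the scaled TDHF equation
displayed in \cite{BGGM2}, and is restored in \cite{BGGM3}.  Our
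normalization (\ref{Ham}) is that of Section~3 of \cite{BGGM2}.}
No lower bound on $\nu_\lambda$ is required.

\medskip
\noindent{\bf Proof of Theorem~\ref{all-times}.}
Let $B$ be a Hermitian operator on $\HHH^{\otimes m}$ with $\|B\|\le1$,
and let $X=\dG(B)$.  Let $\omega_s$ be the expectation in the Gibbs
state $G(s)$ of (\ref{Gt}).  The function $s\mapsto\omega_s(X(t-s))$
equals $\TR(B\,\NN_m(t))$ at $s=0$ and $\TR(B\,\FF_m(t))$ at $s=t$.  On
each $n$-particle space the two generators differ by the bounded
operator $R(s)=\frac12\dG(V)-\dG(v(s))$.  Differentiating there,
integrating, and summing over $n$, we obtain
\[
   \TR\big(B(\FF_m(t)-\NN_m(t))\big) \ = \
   i\int_0^t\omega_s\big([X(t-s),R(s)]\big)\,ds .
\]
Bound the integrand by Propositions~\ref{defect} and \ref{differences}.
The coefficients in the latter are nonnegative, so we may use
$\EEE\,(N)_{m+k}\le\nu^{m+k}$ in each term.  Taking the supremum over
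$B$ gives
\begin{equation}
\label{final}
   \big\|\NN_m(t)-\FF_m(t)\big\|_1 \ \le \ \|V\|\,\nu^m\int_0^t
   \big(m(m+1)e^{2s/\tau}-2m\,e^{s/\tau}\big)\,ds ,
\end{equation}
because $C\nu=1/\tau$.  The right side evaluates to the stated bound.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{mean-field}.}
The integrand in (\ref{final}) is at most $m(m+1)e^{4\nu\|V\|t}$.
Replace $V$ by $\lambda V$ and $\nu$ by $\nu_\lambda$.
\hfill$\square$


\section{Appendix: the proof of Proposition~\ref{gibbs}}

(a) By independence,
$\EEE\,(N)_m=\sum p_{j_1}\cdots p_{j_m}$, summed over distinct
$j_1,\ldots,j_m$.  This is at most $\nu^m$.

\medskip\noindent
(b) By (\ref{rank-one}), the matrix elements of $\NN_m(G)$ in the tensor
basis are
\[
   \omega\big(\ad_{\phi_{k_1}}\cdots\ad_{\phi_{k_m}}
              a_{\phi_{j_m}}\cdots a_{\phi_{j_1}}\big).
\]
As $G$ is diagonal in the basis $\Psi({\bf s})$, such an element
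vanishes unless the $j$'s are distinct and the $k$'s are a permutation
$\pi$ of them.  In that case it equals
$\mathrm{sgn}(\pi)\,p_{j_1}\cdots p_{j_m}$.  These are also the matrix
elements of $F^{\otimes m}m!A_m$.

\medskip\noindent
(c) It is enough to take $f=\phi_j$ and to apply both sides to
$\Psi({\bf s})$.  Both give zero if $j\in{\bf s}$.  If $j\notin{\bf s}$,
the assertion is that
$(1-p_j)\,\PPP({\bf s}\cup\{j\})=p_j\,\PPP({\bf s})$, which holds by
independence.
\hfill$\square$


\end{document}
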